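\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{subsection}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cM}{{\mathcal M}}

\begin{document}

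\title[On the Vanishing of Line Bundle Cohomology]
{\bf On the Vanishing of Line Bundle Cohomology in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} We show that, for every prime $p$, it is NP-hard to decide whether a line bundle on the flag variety of $GL_{N}$ in characteristic $p$ has nonzero cohomology, either in a given degree or in some degree. The problem remains NP-hard when $p$ is large compared with $N$. Thus, unless $\mathrm{P}=\mathrm{NP}$, the Bott-Borel-Weil theorem has no polynomial time analog in positive characteristic. The result extends to the other classical groups and, for odd $p$, to the BBW parabolic subgroup of $GL(N|N)$. The proof rests on an exact calculation, valid for all $p$, of the cohomology of a family of line bundles in terms of standard tableaux with a prescribed residue sequence.
\end{abstract}

\maketitle

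\section{Introduction}

\subsection{} Let $G$ be a reductive group over an algebraically closed field $k$, with Borel subgroup $B$. A weight $\lambda$ defines a line bundle on $G/B$, whose cohomology groups are the $G$-modules
$$H^{i}(\lambda)=R^{i}\ind_{B}^{G}\lambda .$$
In characteristic zero the Bott-Borel-Weil (BBW) theorem says exactly which of these are nonzero. For $G=GL_{N}$ one looks at the sequence $(\lambda_{1}-1,\dots,\lambda_{N}-N)$. If two terms coincide, there is no cohomology. Otherwise there is cohomology in a single degree, namely the number of adjacent transpositions needed to sort the sequence into decreasing order.

In characteristic $p>0$ this rule fails, and a replacement has been sought since the 1970s. Kempf's theorem settles the dominant weights, and Andersen \cite{And1} found a criterion for $H^{1}(\lambda)\neq 0$ in terms of $p$-adic expansions. The vanishing behavior for $SL_{3}$ was determined by Griffith \cite{Gri}, and the characters by Donkin \cite{Don}. Humphreys \cite{Hum} related the nonstandard cohomology to the generic decomposition patterns of Weyl modules. More recently, Gao and Raicu \cite{GR} solved the vanishing problem on the incidence correspondence, and Raicu and VandeBogert \cite{RV} computed stable cohomology for several families of weights. We refer to \cite{And3} for a survey.

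Galban and Nakano \cite{GN} developed a parallel theory for complex supergroups, with $B$ replaced by the BBW parabolic subgroups of \cite{GGNW}; see also \cite{GrN}. They ask when $H^{i}(\lambda)\neq 0$ in that setting \cite[Problem 5.8.1]{GN}, and they point out that for $i\geq 2$ the question is still open for reductive groups in characteristic $p$ \cite[Sections 1.1, 6.1]{GN}.

\subsection{} The purpose of this paper is to show that the latter question has no efficient answer unless $\mathrm{P}=\mathrm{NP}$. From an instance of the NP-complete problem \textsc{3-Partition} we construct, in polynomial time, integers $N$ and $i$ and weights $\lambda^{0},\lambda^{1}$ of $GL_{N}$ such that the following holds for \emph{every} prime $p$ (Theorem~\ref{T:main}).
\begin{itemize}
\item If the instance has a solution, then $H^{i}(\lambda^{0}+p\lambda^{1})\neq 0$.
\item If it has no solution, then $H^{j}(\lambda^{0}+p\lambda^{1})=0$ for all $j$.
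\end{itemize}
The difficulty is therefore present in each fixed characteristic, and also for large primes and weights in the Jantzen region. The rank $N$ is part of the input. The theorem does not exclude an answer in terms of quantities that are themselves hard to compute. A result of the same kind for Kronecker coefficients is due to Ikenmeyer, Mulmuley and Walter \cite{IMW}.

Section 2 fixes notation and lists the known results that we use. In Section 3 we introduce three constructions on weights and determine their effect on cohomology. The second is the heart of the paper: placing the same integer at both ends of the sequence above replaces a module by the cone of a nilpotent endomorphism of one of its translates. In Section 4 the constructions are combined to give a BBW theorem for a family of weights (Theorem~\ref{T:BBW}). Their cohomology is that of a Koszul complex, and it is nonzero exactly when a certain standard tableau exists. Finally, in Section 5, we prove that the existence of such a tableau is NP-hard to decide, deduce the main theorem, and extend it to other groups and supergroups.

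Several ingredients have antecedents. The map $\Phi$ of Section~\ref{SS:append} is a parabolic version of the maps used by Andersen in \cite{And2}. The link between branching rules and translation functors is studied by Brundan and Kleshchev \cite{BK}. The device of Section~\ref{SS:inflate} is the insertion of empty runners in an abacus, as in James and Mathas \cite{JM}. For $e=p$, Section~\ref{SS:holes} is a form of the duality between exceptional collections on Grassmannians (cf. \cite{BLV,Ef}), and the cohomology we compute is of the stable kind considered in \cite{RV}.

\section{Preliminaries: Weights and Words}

\subsection{Notation} Our general reference is \cite{Jan}. From now on $k$ has characteristic $p>0$. Let $G_{n}=GL_{n}$, let $B_{n}$ be the lower triangular Borel subgroup, and let $V$ be the natural module. The matrix units in $\operatorname{Lie}G_{n}$ are denoted by $E_{ij}$. Modules are rational and finite-dimensional. We write $D(G_{n})$ for the bounded derived category of rational representations with finite-dimensional cohomology. A composition factor of a complex means a composition factor of its cohomology. For a map of complexes $X\to X'$, the symbol $[X\to X']$ denotes the total complex with $X$ in column $0$ and $X'$ in column $1$.

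A \emph{word} is a sequence $\bu=(u_{1},\dots,u_{n})$ of integers, called its \emph{letters}. The weight of $\bu$ is $\lambda=(u_{1}+1,\dots,u_{n}+n)$, and we set
$$\bH(\bu)=R\ind_{B_{n}}^{G_{n}}\lambda\in D(G_{n}).$$
The dot action of the Weyl group permutes the letters, and $\lambda$ is dominant if and only if $\bu$ is strictly decreasing. In that case $\nabla(\bu)$, $\Delta(\bu)$ and $L(\bu)$ denote the induced, Weyl and simple modules of highest weight $\lambda$. We say that a complex \emph{has letters $>t$} if every composition factor $L(\bu)$ satisfies $u_{n}>t$.

\subsection{Known results} We will use the following facts.
\begin{itemize}
\item[(F1)] \emph{Transitivity of induction} \cite[I.4.5]{Jan}. In particular, if $\bH(\bv)=0$ for a subword $\bv$ of $\bu$ occupying consecutive positions, then $\bH(\bu)=0$. This applies to $\bv=(a,a)$.
\item[(F2)] \emph{Kempf's theorem and Serre duality} \cite[II.4.2, II.4.5]{Jan}. For $\bu$ strictly decreasing, $\bH(\bu)=\nabla(\bu)$ and $\bH(u_{n},\dots,u_{1})=\Delta(\bu)[-\binom{n}{2}]$.
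\item[(F3)] \emph{Strong linkage} \cite{And2}, \cite[II.6.13--6.16]{Jan}. Let $\bu^{+}$ be the weakly decreasing rearrangement of $\bu$. If $L(\bv)$ is a composition factor of $\bH(\bu)$, then $\bv\leq\bu^{+}$ in the dominance order, and $\bv$ and $\bu$ have the same multiset of residues modulo $p$. If the letters of $\bu$ are distinct, then $L(\bu^{+})$ occurs exactly once in $\bH(\bu)$, in degree $\#\{i<j:u_{i}<u_{j}\}$.
\item[(F4)] \emph{Good filtrations} \cite[II.4.13, II.4.16, II.4.21]{Jan}. The group $\Ext^{j}(\Delta(\bu),\nabla(\bv))$ is $k$ if $j=0$ and $\bu=\bv$, and is zero otherwise. Tensor products and direct summands of modules with good filtrations have good filtrations.
\end{itemize}
We also use the following remark. Suppose that a shift $F$ of a derived induction functor has cohomology only in degree $0$ on each term of a bounded complex $Y$. Then $F(Y)$ is obtained by applying $H^{0}F$ termwise, as one sees by truncating after applying the induction functor to a Cartan-Eilenberg resolution.

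\subsection{Inflated words}\label{SS:inflate} Fix an integer $e$ with $2\leq e\leq p$. Define a strictly increasing map $\iota:\Z\to\Z$ by
$$\iota(eq+r)=pq+r\qquad(q\in\Z,\ 0\leq r<e).$$
For a word $\bb$, put $\bH[\bb]=\bH(\iota\bb)$. If $e=p$, then $\iota$ is the identity. The choice $e=2$ will allow us to treat all primes at once.

\begin{lemma}\label{L:linkage} Every composition factor of $\bH[\bb]$ has the form $L(\iota\bb')$, where $\bb'$ is strictly decreasing, has the same sum as $\bb$, and has all its letters between $\min\bb$ and $\max\bb$.
\end{lemma}

\begin{proof} Let $L(\bv)$ be a composition factor. By (F3) the residues of $\bv$ lie in $\{0,\dots,e-1\}$, so $\bv=\iota\bb'$ for some $\bb'$. The words $\iota\bb$ and $\iota\bb'$ have the same sum and the same remainders modulo $p$. Hence they have the same sum of quotients, and $\bb$ and $\bb'$ have the same sum. The last assertion follows from dominance.
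\end{proof}

For a partition $\nu$ with at most $n$ parts, set
$$\nabla_{n}[\nu]=\bH[\nu_{1}-1,\dots,\nu_{n}-n],$$
and let $\Delta_{n}[\nu]$ and $L_{n}[\nu]$ be the Weyl and simple modules with the same highest weight. Let $\cF_{n,s}$ be the category of $G_{n}$-modules filtered by modules $\nabla_{n}[\nu]$ with $|\nu|=s$. The \emph{content} of the box in row $i$ and column $j$ of a partition is $j-i$.

\section{Constructions on Words}

\subsection{Construction I: appending a letter}\label{SS:append} Let $P$ and $P'$ be the parabolic subgroups of $G_{n+1}$ containing $B_{n+1}$ with Levi factors $G_{n}\times G_{1}$ and $G_{1}\times G_{n}$. For $a\in\Z$ put $c=a+n+1$, and define functors $D(G_{n})\to D(G_{n+1})$ by
$$\cI_{a}Y=R\ind_{P}^{G_{n+1}}(Y\boxtimes c),\qquad
\cJ_{a}Y=R\ind_{P'}^{G_{n+1}}\bigl((a+1)\boxtimes(Y\otimes\det)\bigr)[n].$$
By transitivity of induction,
\begin{equation}\label{E:append}
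\cI_{a}\bH(\bu)\cong\bH(\bu,a),\qquad \cJ_{a}\bH(\bu)\cong\bH(a,\bu)[n].
\end{equation}
The group $P'$ is conjugate to the opposite of $P$, and $G_{n+1}/P'={\mathbb P}^{n}$ has canonical weight $(-n)\boxtimes\det$. For a module $Y$, Serre duality therefore gives
\begin{equation}\label{E:Serre}
H^{-i}(\cJ_{a}Y)\cong{}^{\tau}H^{i}(\cI_{a}\,{}^{\tau}Y),
\end{equation}
where $\tau$ is the contravariant duality defined by transposition. Write $I_{a}Y$ and $J_{a}Y$ for the cohomology of $\cI_{a}Y$ and $\cJ_{a}Y$ in degree $0$.

For a $G_{n+1}$-module $M$, the \emph{layer} $M\langle t\rangle$ is the sum of the weight spaces whose last coordinate is $t+n+1$. It is a $G_{n}$-module, and $\bigoplus_{t'\geq t}M\langle t'\rangle$ is stable under $P$. The module $M$ has letters $>t$ if and only if $M\langle t'\rangle=0$ for all $t'\leq t$.

Restriction to the big cell embeds $I_{a}Y$ in $Y\otimes k[z_{1},\dots,z_{n}]=Y\otimes S^{\bullet}V^{*}$, with $E_{i,n+1}$ acting as $\partial/\partial z_{i}$. Polynomials of degree $j$ lie in layer $a+j$. In particular, the layers of $I_{a}Y$ and $J_{a}Y$ below $a$ are zero.

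\begin{lemma}\label{L:layers} Let $g\geq 0$, and let $Y$ be a $G_{n}$-module with letters $>a+g$.
\begin{itemize}
\item[(a)] $(I_{a}Y)\langle a+j\rangle=Y\otimes S^{j}V^{*}$ for $0\leq j\leq g$.
\item[(b)] For $i\neq 0$, the modules $H^{i}(\cI_{a}Y)$ and $H^{i}(\cJ_{a}Y)$ have letters $>a+g$.
\end{itemize}
\end{lemma}

\begin{proof} By \eqref{E:Serre} it is enough to consider $\cI_{a}$. First let $Y=\nabla(\bu)$. Then $\cI_{a}Y=\nabla(\bu,a)$, so (b) holds. By Pieri's rule, the character of $Y\otimes S^{j}V^{*}$ is the sum of the characters of the $\nabla(\bv)$ with
\begin{equation}\label{E:Pieri}
u_{1}\geq v_{1}>u_{2}\geq v_{2}>\dots>u_{n}\geq v_{n},\qquad \textstyle\sum_{i}(u_{i}-v_{i})=j.
\end{equation}
The branching rule gives the same answer for $\nabla(\bu,a)\langle a+j\rangle$, with the extra condition $v_{n}>a$. This condition is automatic for $j\leq g$, which proves (a).

In a short exact sequence $0\to Y'\to Y\to Y''\to 0$, the long exact sequence shows that (a) and (b) pass from $Y',Y''$ to $Y$, and from $Y,Y''$ to $Y'$. The lemma now follows by induction on the dominance order, using $L(\bu)\subseteq\nabla(\bu)$.
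\end{proof}

\begin{lemma}\label{L:Phi} In the situation of Lemma~\ref{L:layers}, assume that $g<p$.
\begin{itemize}
\item[(a)] There is a natural map $\Phi:J_{a}Y\to I_{a}Y$ whose restriction to layer $a+j$, for $0\leq j\leq g$, is naturally identified with an endomorphism $\phi_{j}$ of $Y\otimes S^{j}V^{*}$.
\item[(b)] For $Y=\nabla(\bu)$, the generalized $0$-eigenspace of $\phi_{j}$ has a good filtration. Its factors are the $\nabla(\bv)$, each taken once, for which \eqref{E:Pieri} holds and $p$ divides
\begin{equation}\label{E:scalar}
\prod_{i=1}^{n}\ \prod_{t=v_{i}}^{u_{i}-1}(t-a).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof} (a) The projection $J_{a}Y\to(J_{a}Y)\langle a\rangle=Y\boxtimes c$ is a map of $P$-modules, and Frobenius reciprocity gives $\Phi$. Put $f_{i}=E_{n+1,i}$ and consider the $G_{n}$-map
$$Y\otimes S^{j}V^{*}\to(J_{a}Y)\langle a+j\rangle,\qquad y\otimes z_{i_{1}}\cdots z_{i_{j}}\mapsto f_{i_{1}}\cdots f_{i_{j}}y.$$
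Under \eqref{E:Serre}, the annihilator of its image consists of the polynomials in ${}^{\tau}Y\otimes S^{j}V^{*}$ whose partial derivatives of order $j$ all vanish. Since $j<p$, this annihilator is zero. The map is therefore onto, and it is bijective by Lemma~\ref{L:layers}(a). With this identification $\Phi$ becomes
\begin{equation}\label{E:phi}
\phi_{j}(y\otimes z_{i_{1}}\cdots z_{i_{j}})=f_{i_{1}}\cdots f_{i_{j}}(y\otimes 1),
\end{equation}
where the right side is computed in $I_{a}Y$.

(b) On $Y\otimes S^{\bullet}V^{*}$ one has the usual formula
$$f_{i}=\textstyle\sum_{l=1}^{n}z_{l}E_{li}-cz_{i},$$
with $E_{li}$ acting on both tensor factors. In the degrees that we need, it is forced by the relations $[\partial/\partial z_{l},f_{i}]=E_{li}-\delta_{il}E_{n+1,n+1}$. This formula and \eqref{E:phi} are defined over $\Z$ when $Y=\nabla(\bu)$, so we may compute the eigenvalues of $\phi_{j}$ over ${\mathbb Q}$.

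For any module $X$, let $x$ be the endomorphism $v\otimes z_{i}\mapsto\sum_{l}E_{li}v\otimes z_{l}$ of $X\otimes V^{*}$. Take $X=Y\otimes S^{j-1}V^{*}$, and let $m:X\otimes V^{*}\to Y\otimes S^{j}V^{*}$ be multiplication. Then
\begin{equation}\label{E:recursion}
\phi_{j}\circ m=m\circ(x-c)\circ(\phi_{j-1}\otimes 1).
\end{equation}
Now $x=-\sum_{i,l}E_{li}\otimes E_{il}$, and the Casimir element acts on a module of highest weight $\lambda$ by $\sum_{i}\lambda_{i}(\lambda_{i}+n+1-2i)$. Hence $x$ acts by $\lambda_{i}+n-i$ on the summand of highest weight $\lambda-\epsilon_{i}$ in the tensor product of that module with $V^{*}$. In other words, $x-c$ acts by $t-a$ on a summand obtained by lowering a letter from $t+1$ to $t$. Since $Y\otimes S^{j}V^{*}$ is multiplicity free over ${\mathbb Q}$ and $m$ is onto, \eqref{E:recursion} and induction show that $\phi_{j}$ acts on $\nabla_{\mathbb Q}(\bv)$ by the integer \eqref{E:scalar}.

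Reducing the characteristic polynomials of $\phi_{j}$ on the weight spaces modulo $p$, we find that its generalized $0$-eigenspace over $k$ has the asserted character. It is a direct summand of $\nabla(\bu)\otimes S^{j}V^{*}$, so it has a good filtration by (F4).
\end{proof}

\subsection{Construction II: repeating a letter} In characteristic zero $\cI_{a}\cJ_{a}=0$, because a word with a repeated letter has no cohomology. The next result computes this functor in characteristic $p$, for a suitable letter $a$.

\begin{theorem}\label{T:repeat} Let $1\leq s\leq n$ and $a=\iota(-n-2)$. There is an exact functor $\Theta:\cF_{n,s}\to\cF_{n+2,s-1}$, with a natural endomorphism $\phi$ that is nilpotent on each object, such that the following hold.
\begin{itemize}
\item[(a)] The factors in a good filtration of $\Theta\nabla_{n}[\nu]$ are the $\nabla_{n+2}[\nu']$, each taken once, where $\nu'$ is obtained from $\nu$ by removing a box of content $\equiv-n-1\pmod e$.
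\item[(b)] For every bounded complex $Y$ with terms in $\cF_{n,s}$,
$$\cI_{a}\cJ_{a}Y\cong[\Theta Y\xrightarrow{\ \phi\ }\Theta Y].$$
\end{itemize}
\end{theorem}

\begin{proof} Put $a'=\iota(-n-1)$ and $g=a'-a$. Then $g$ is $1$ or $p-e+1$, so $g<p$. Modules in $\cF_{n,s}$ have letters $>a'$, so Lemmas~\ref{L:layers} and~\ref{L:Phi} apply to them.

(a) Let $Y=\nabla_{n}[\nu]=\nabla(\bu)$. If $p$ divides \eqref{E:scalar}, then $v_{i}\leq t<u_{i}$ for some $i$ and some $t\equiv a\pmod p$. The smallest element of $\iota(\Z)$ above $t$ is $t+g$, so $u_{i}-v_{i}\geq g$. Consequently $\phi_{j}$ is invertible for $j<g$. For $j=g$, the words $\bv$ in Lemma~\ref{L:Phi}(b) are exactly the strictly decreasing words obtained by lowering one letter $\iota(\nu_{i}-i)$ to $\iota(\nu_{i}-i-1)$, where $\nu_{i}-i\equiv-n-1\pmod e$. The case $i=n$, $\nu_{n}=0$ does not occur, as $e\geq 2$. These words therefore correspond to the partitions $\nu'$ in (a).

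Let $TY$ be the generalized $0$-eigenspace of $\phi_{g}$. By naturality, $T$ is an exact functor $\cF_{n,s}\to\cF_{n,s-1}$, and for $j<g$ the map $\phi_{j}$ is invertible on all of $\cF_{n,s}$. Set $\Theta=I_{a}I_{a'}T$, and let $\phi$ be induced by $\phi_{g}$. Since $\cI_{a}\cI_{a'}\nabla_{n}[\nu']=\nabla_{n+2}[\nu']$, the functor $\Theta$ is exact and satisfies (a).

(b) Call an object of $D(G_{n+1})$ \emph{small} if all its composition factors have the form $L(\iota\bb)$ with
$$\textstyle\sum_{i}b_{i}=s-\binom{n+1}{2}-n-2.$$
By Lemma~\ref{L:linkage} and \eqref{E:append}, the objects $\cI_{a}Y$, $\cJ_{a}Y$ and $\cI_{a'}TY$ are small. On the other hand, $n+1$ distinct integers $\geq-n$ have sum at least $-\binom{n+1}{2}$. Since $s\leq n$, we conclude that
\begin{equation}\label{E:small}
\text{a small object with letters $>a'$ is zero.}
\end{equation}
By Lemma~\ref{L:layers}(b), it follows that $\cI_{a}$ and $\cJ_{a}$ have cohomology only in degree $0$ on $\cF_{n,s}$. Hence $\cI_{a}Y$ and $\cJ_{a}Y$ are the complexes $I_{a}Y$ and $J_{a}Y$. Put
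$$C=[J_{a}Y\xrightarrow{\ \Phi\ }I_{a}Y],\qquad K=[TY\xrightarrow{\ \phi_{g}\ }TY].$$
By (F1) we have $\cI_{a}\cI_{a}Y=0$, and so $\cI_{a}\cJ_{a}Y\cong\cI_{a}C$.

The layers $C\langle t\rangle$ are acyclic for $t<a'$, and $C\langle a'\rangle$ is the direct sum of $K$ and an acyclic complex. Thus the $P$-subcomplex $\bigoplus_{t\geq a'}C\langle t\rangle$ is quasi-isomorphic to $C$, and it projects onto $K$. By adjunction we obtain a morphism $C\to\cI_{a'}K$ in $D(G_{n+1})$. It is a quasi-isomorphism on layer $a'$, by Lemma~\ref{L:layers} with $g=0$, and both sides are acyclic on the lower layers. Its cone is therefore small and has letters $>a'$, so it is zero by \eqref{E:small}. Hence
$$\cI_{a}\cJ_{a}Y\cong\cI_{a}C\cong\cI_{a}\cI_{a'}K\cong[\Theta Y\xrightarrow{\ \phi\ }\Theta Y].\qedhere$$
\end{proof}

\subsection{Construction III: filling the holes}\label{SS:holes} Let $\beta$ be a partition contained in the rectangle with $n$ rows and $w$ columns. Its \emph{holes} $h_{1}<\dots<h_{w}$ are the integers in $[-n,w-1]$ that are not of the form $\beta_{i}-i$ with $1\leq i\leq n$. Set
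$$\cP=\cI_{\iota(h_{w})}\cdots\cI_{\iota(h_{1})},\qquad L=\bH[w-1,w-2,\dots,-n],\qquad \kappa=nw-|\beta|+\tbinom{w}{2}.$$
By Lemma~\ref{L:linkage}, the induced $G_{n+w}$-module $L$ is simple. If $e=p$, it is $\det^{w}$.

Let ${\mathcal D}$ be the triangulated subcategory of $D(G_{n})$ generated by the $\nabla_{n}[\nu]$ with $\nu$ inside the rectangle. By Lemma~\ref{L:linkage} and induction on the dominance order, ${\mathcal D}$ also contains $L_{n}[\nu]$ and $\Delta_{n}[\nu]$ for these $\nu$.

\begin{proposition}\label{P:holes} For $Y\in{\mathcal D}$ and $j\in\Z$,
$$H^{\kappa+j}(\cP Y)\cong\Hom_{D(G_{n})}(\Delta_{n}[\beta],Y[j])\otimes L.$$
\end{proposition}

\begin{proof} We have $\cP\nabla_{n}[\nu]=\bH[\bb]$ with $\bb=(\nu_{1}-1,\dots,\nu_{n}-n,h_{1},\dots,h_{w})$. This word has $n+w$ letters, all in $[-n,w-1]$, so $L$ is the only possible composition factor. If $\nu=\beta$, then (F3) gives $\bH[\bb]=L[-\kappa]$.

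Suppose that $\nu\neq\beta$, and let $t$ be the least integer in $[-n,w-1]$ that does not occur exactly once in $\bb$. If $t$ does not occur, then the sum of the $t+n+1$ smallest letters of $\iota\bb$ exceeds $\iota(-n)+\dots+\iota(t)$. The dominance condition in (F3) then excludes $L$, so $\bH[\bb]=0$. If $t$ occurs twice, then the letters between its two occurrences are exactly $-n,\dots,t-1$ in some order, because $\bb$ first decreases and then increases. This gives a subword with $t+n+2$ letters, all in $[-n,t]$. It has no cohomology by Lemma~\ref{L:linkage}, so $\bH[\bb]=0$ by (F1).

The cone of $\Delta_{n}[\beta]\to\nabla_{n}[\beta]$ is built from modules $\nabla_{n}[\nu]$ of smaller highest weight. Hence $\cP\Delta_{n}[\beta]\cong L[-\kappa]$, and applying $\cP$ to morphisms gives a natural map
$$\Hom(\Delta_{n}[\beta],Y[j])\otimes L\to H^{\kappa+j}(\cP Y).$$
By (F4) and the calculation above, it is bijective for all $j$ when $Y=\nabla_{n}[\nu]$. By the five lemma it is bijective on all of ${\mathcal D}$.
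\end{proof}

Taking $e=p$ and using (F2), we see that every extension group between Weyl modules is a line bundle cohomology group.

\begin{corollary}\label{C:Ext} Let $e=p$, let $\alpha$ and $\beta$ lie in the rectangle, and let $\lambda$ be the weight of the word $(\alpha_{n}-n,\dots,\alpha_{1}-1,h_{1},\dots,h_{w})$. Then for all $j$,
$$H^{\kappa+\binom{n}{2}+j}(\lambda)\cong\Ext^{j}_{G_{n}}(\Delta_{n}[\beta],\Delta_{n}[\alpha])\otimes{\det}^{w}.$$
\end{corollary}

\section{Cohomology via Standard Tableaux}

\subsection{An Analog of the Bott-Borel-Weil Theorem}\label{SS:BBW} Let $\beta\subset\alpha$ be partitions with $d=|\alpha|-|\beta|\geq 1$, and let $\br=(r_{1},\dots,r_{d})\in(\Z/e)^{d}$.

\begin{definition} An \emph{$\br$-tableau} of shape $\alpha/\beta$ is a chain of partitions $\alpha=\nu^{0}\supset\nu^{1}\supset\dots\supset\nu^{d}=\beta$ in which $\nu^{j}$ is obtained from $\nu^{j-1}$ by removing one box of content $\equiv r_{j}\pmod e$.
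\end{definition}

These are the standard tableaux whose residue sequence is the reverse of $\br$. Choose integers $n_{1},\dots,n_{d}$ with
$$n_{1}\geq|\alpha|,\qquad n_{j+1}\geq n_{j}+2,\qquad n_{j}\equiv-r_{j}-1\pmod e,$$
and put $n=n_{d}+2$, $w=\alpha_{1}$ and $N=n+w$. One can arrange that $n\leq|\alpha|+(e+1)d$. Define $h_{1},\dots,h_{w}$, $L$ and $\kappa$ as in Section~\ref{SS:holes}. Let $\bb$ be the word of length $N$ formed by the following three sequences, in this order:
\begin{itemize}
\item[(i)] $-n_{d}-2,\ \dots,\ -n_{2}-2,\ -n_{1}-2$;
\item[(ii)] $\alpha_{i}-i$ for $i=1,\dots,n$, omitting $i=n_{1}+1,\dots,n_{d}+1$;
\item[(iii)] $h_{1},\dots,h_{w}$.
\end{itemize}
Finally, let $\lambda$ be the weight of $\iota\bb$, and put $i_{0}=\kappa+n_{1}+\dots+n_{d}$. The word $\bb$ has repeated letters, so $\lambda$ has no cohomology in characteristic zero.

For commuting endomorphisms $y_{1},\dots,y_{d}$ of $M$, we write $K(y_{1},\dots,y_{d};M)$ for their Koszul complex, placed in degrees $0,\dots,d$.

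\begin{theorem}\label{T:BBW} With the notation above, the following hold.
\begin{itemize}
\item[(a)] There is a vector space $M$, of dimension equal to the number of $\br$-tableaux of shape $\alpha/\beta$, with commuting nilpotent endomorphisms $y_{1},\dots,y_{d}$, such that for all $j\in\Z$,
$$H^{i_{0}+j}(\lambda)\cong H^{j}\bigl(K(y_{1},\dots,y_{d};M)\bigr)\otimes L.$$
\item[(b)] $H^{i}(\lambda)\neq 0$ if and only if $i_{0}\leq i\leq i_{0}+d$ and there exists an $\br$-tableau of shape $\alpha/\beta$.
\end{itemize}
\end{theorem}

\begin{proof} (a) Put $n_{d+1}=n$ and $\bb^{0}=(\alpha_{1}-1,\dots,\alpha_{n_{1}}-n_{1})$. For $1\leq j\leq d$ define a word of length $n_{j+1}$ by
$$\bb^{j}=(-n_{j}-2,\ \bb^{j-1},\ -n_{j}-2,\ -n_{j}-3,\ \dots,\ -n_{j+1}).$$
Then $\bb=(\bb^{d},h_{1},\dots,h_{w})$.

Let $Y_{0}=\nabla_{n_{1}}[\alpha]$. Define $Y_{j}$ from $Y_{j-1}$ by applying the functor $\Theta$ of Theorem~\ref{T:repeat} in rank $n_{j}$, followed by $I_{\iota(-i)}$ for $i=n_{j}+3,\dots,n_{j+1}$. Here $\cI_{\iota(-i)}$ takes $\nabla_{i-1}[\nu]$ to $\nabla_{i}[\nu]$. Therefore $Y_{j}\in\cF_{n_{j+1},|\alpha|-j}$. By Theorem~\ref{T:repeat}(a), the multiplicity of $\nabla_{n}[\beta]$ in $Y_{d}$ is the number of $\br$-tableaux of shape $\alpha/\beta$.

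The $j$ copies of $\phi$ induce nilpotent endomorphisms $y_{1},\dots,y_{j}$ of $Y_{j}$, and these commute by naturality. By \eqref{E:append}, Theorem~\ref{T:repeat}(b) and induction on $j$,
$$\bH[\bb^{j}]\cong K(y_{1},\dots,y_{j};Y_{j})[-n_{1}-\dots-n_{j}].$$
Now apply Proposition~\ref{P:holes} to $\bH[\bb^{d}]$. Since $Y_{d}$ has a good filtration, (F4) yields (a) with $M=\Hom_{G_{n}}(\Delta_{n}[\beta],Y_{d})$.

(b) If $y$ is a nilpotent endomorphism of a complex $X$, there are exact sequences
$$0\to\operatorname{coker}H^{i-1}(y)\to H^{i}([X\xrightarrow{\,y\,}X])\to\ker H^{i}(y)\to 0.$$
The middle term is thus nonzero if and only if $H^{i-1}(X)$ or $H^{i}(X)$ is nonzero. By induction, for $M\neq 0$ the Koszul complex in (a) has cohomology exactly in degrees $0,\dots,d$.
\end{proof}

\subsection{Example: $G=GL_{4}$} Take $\alpha=(1)$, $\beta=\emptyset$ and $n_{1}=1$, so that $r_{1}\equiv-2$. Then $\bb=(-3,0,-3,0)$ and $i_{0}=4$, and an $\br$-tableau exists if and only if $e=2$. With $e=p$, we find that $\lambda=(-2,2,0,4)$ has cohomology only in characteristic $2$, where $H^{4}(\lambda)\cong H^{5}(\lambda)\cong\det$. With $e=2$, we find that $\lambda=(2-2p,2,4-2p,4)$ has cohomology exactly in degrees $4$ and $5$, for every $p$.

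\subsection{Example: Specht modules} When $e=p$ and $\beta=\emptyset$, the Koszul complex has a familiar description. Let $S^{\alpha}$ be the Specht module for the symmetric group $\Sigma_{d}$, realized as the $(1^{d},0,\dots,0)$-weight space of $\nabla_{n_{1}}[\alpha]$. Let $X_{s}=\sum_{i<s}(i\ s)$ be the Jucys-Murphy elements.

\begin{proposition} If $e=p$ and $\beta=\emptyset$, then for all $j$,
$$H^{i_{0}+j}(\lambda)\cong H^{j}\bigl(K(X_{d}+n_{1}+1,\ \dots,\ X_{1}+n_{d}+1;\ S^{\alpha})\bigr)\otimes{\det}^{w}.$$
\end{proposition}

\begin{proof} In the setting of Theorem~\ref{T:repeat} we now have $g=1$, $c=-1$ and $\phi_{1}=x+1$. The module $Y$ is the lowest layer of the polynomial module $I_{-n-1}Y$. Let $Y'$ be the next layer, and define $G_{n}$-maps
$$\pi:Y\otimes V^{*}\to Y',\quad y\otimes z_{i}\mapsto E_{n+1,i}\,y,\qquad
\pi':Y'\to Y\otimes V^{*},\quad y'\mapsto\textstyle\sum_{i}E_{i,n+1}\,y'\otimes z_{i}.$$
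Then $\pi'\pi=x$, so $\pi$ identifies $TY$ with the generalized $(-1)$-eigenspace of $\pi\pi'=\sum_{i}E_{n+1,i}E_{i,n+1}$. The $(1^{s-1},0,\dots,0)$-weight space of $Y'$ is identified with the $(1^{s},0,\dots,0)$-weight space of $Y$ by a permutation matrix. On this space, $E_{n+1,i}E_{i,n+1}$ acts as $1+(i\ s)$ for $i<s$ and as $1$ for $i\geq s$. So $\phi_{1}$ corresponds to $X_{s}+n+1$.

By iteration, $M$ is the simultaneous generalized $0$-eigenspace of the operators $X_{d+1-j}+n_{j}+1$ on $S^{\alpha}$, and these act on $M$ as the $y_{j}$. The other simultaneous generalized eigenspaces contribute acyclic complexes.
\end{proof}

\section{Results on the Vanishing Problem}

\subsection{Tableaux with two residues} An instance of \textsc{3-Partition} is a list of positive integers $s_{1},\dots,s_{3q}$ with sum $q\sigma$, where $\sigma$ is an integer. A solution is a division of the list into $q$ triples, each of sum $\sigma$. Deciding whether a solution exists is NP-complete even when the integers are written in unary \cite[Section 4.2, Problem SP15]{GJ}, as we assume they are.

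Call a $3$-element set of indices \emph{good} if the corresponding integers have sum $\sigma$. Let $m$ be the number of good sets, and let $m_{i}$ be the number containing $i$. If some $m_{i}$ is zero, then there is no solution. Otherwise $m\geq q$.

\begin{proposition}\label{P:reduction} Given an instance with all $m_{i}\geq 1$, one can compute in polynomial time Young diagrams $\beta\subset\alpha$ and a sequence $\br$ of residues modulo $2$ such that the instance has a solution if and only if there is an $\br$-tableau of shape $\alpha/\beta$.
\end{proposition}

\begin{proof} \emph{The shape.} Number the good sets by $l=1,\dots,m$, and put $A_{l}=(m+1-l)(2\sigma+5)+m$. If $s\geq s'\geq s''$ are the integers belonging to the $l$th set, let
$$\alpha_{3l-2}=\alpha_{3l-1}=\alpha_{3l}=A_{l},\qquad
(\beta_{3l-2},\beta_{3l-1},\beta_{3l})=(A_{l}-s''-2,\ A_{l}-s'-3,\ A_{l}-s-4).$$
Then $\alpha/\beta$ has $m$ components with three rows each, and no two components share a row or a column. Define the \emph{depth} of the box $(i,j)$ in the $l$th component to be $(3l-i)+(A_{l}-j)+1$. The three rows, from the bottom up, carry the depths
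$$1,\dots,s+4;\qquad 2,\dots,s'+4;\qquad 3,\dots,s''+4.$$
Since $A_{l}-3l$ is odd, the content of a box has the parity of its depth. If a component has lost exactly its boxes of depth $\leq t$, then its removable boxes are exactly those of depth $t+1$.

\emph{The sequence.} Let $\cM$ be the multiset containing, for each $i$, one copy of $s_{i}$ and $m_{i}-1$ copies of $s_{i}+2$. Let $W_{t}$ be the number of its elements that are $\geq t$. The sequence $\br$ consists of constant runs, which we call \emph{rounds}. Their residues are $1,0,1,0,\dots$ and their lengths are
$$q,\quad 2q,\quad m+2q,\quad 2m+q,\quad W_{1},\quad W_{2},\quad\dots.$$
Adjacent boxes have different residues. So a box removed during a round was already removable at the start of that round. In particular, each row loses at most one box per round.

\emph{The first four rounds.} The first round removes the box of depth $1$ from $q$ components, which can be chosen freely. Let $S$ be the set of chosen components. In each of the next three rounds the number of available boxes equals the length of the round, since these numbers are $2q$, $3q+(m-q)$ and $3q+2(m-q)$. These rounds are therefore possible and forced. Afterwards, the components in $S$ have lost their boxes of depth $\leq 4$, and the others have lost those of depth $\leq 2$.

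Let $c_{i}$ be the number of good sets in $S$ that contain $i$. The multiset $\cM_{S}$ of remaining row lengths contains, for each $i$, exactly $c_{i}$ copies of $s_{i}$ and $m_{i}-c_{i}$ copies of $s_{i}+2$. For every choice of $S$,
$$\textstyle\sum_{i}c_{i}=3q,\qquad \sum_{i}c_{i}s_{i}=q\sigma=\sum_{i}s_{i}.$$
It follows that $\cM_{S}$ and $\cM$ have the same size, the same sum and the same sum of squares. In particular, $\br$ has length $|\alpha|-|\beta|$.

\emph{A solution gives a tableau.} If $S$ is a solution, then $\cM_{S}=\cM$. In round $t+4$, remove the boxes of depth $t+4$ from the components in $S$ and those of depth $t+2$ from the others. There are $W_{t}$ such boxes, and they have the required residue.

\emph{A tableau gives a solution.} Suppose that an $\br$-tableau exists, and let $S$ be its choice in the first round. List $\cM_{S}$ as $x_{1}\geq x_{2}\geq\cdots$ and $\cM$ as $x'_{1}\geq x'_{2}\geq\cdots$. Any $l$ rows lose at most $\min(l,W_{t})$ boxes in round $t+4$, so
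$$x_{1}+\dots+x_{l}\leq\textstyle\sum_{t}\min(l,W_{t})=x'_{1}+\dots+x'_{l}.$$
Summation by parts gives $\sum_{l}x_{l}(x'_{l}-x_{l})\geq 0$. Since
$$0=\textstyle\sum_{l}(x'_{l})^{2}-\sum_{l}x_{l}^{2}=\sum_{l}(x'_{l}-x_{l})^{2}+2\sum_{l}x_{l}(x'_{l}-x_{l}),$$
we obtain $\cM_{S}=\cM$. In terms of generating functions this says that $(1-z^{2})\sum_{i}(c_{i}-1)z^{s_{i}}=0$. Hence the $q$ triples in $S$ use each integer exactly as often as it occurs in the list, and the instance has a solution.
\end{proof}

\subsection{The main theorem} We can now combine the two preceding results.

\begin{theorem}\label{T:main} There is a polynomial time algorithm which assigns to an instance of \textsc{3-Partition} integers $N$ and $i$ and vectors $\lambda^{0},\lambda^{1}\in\Z^{N}$, with entries of absolute value at most $N+1$, such that the following holds. For every prime $p$, let $G=GL_{N}$ in characteristic $p$ and $\lambda=\lambda^{0}+p\lambda^{1}$.
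\begin{itemize}
\item[(a)] If the instance has a solution, then $H^{i}(\lambda)\neq 0$.
\item[(b)] If the instance has no solution, then $H^{j}(\lambda)=0$ for all $j$.
\end{itemize}
Consequently, for each fixed prime $p$, it is NP-hard to decide whether $H^{i}(\lambda)\neq 0$, and it is NP-hard to decide whether $H^{\bullet}(\lambda)\neq 0$, even when $\lambda$ is written in unary. Both problems remain NP-hard when $p$ is part of the input and is required to satisfy $p\geq 2N$.
\end{theorem}

\begin{proof} If some $m_{j}$ is zero, take $N=2$, $i=0$ and $\bb=(0,0)$. Otherwise apply Proposition~\ref{P:reduction}, form the word $\bb$ of Section~\ref{SS:BBW} with $e=2$ and the $n_{j}$ as small as possible, and take $i=i_{0}$. None of these data depends on $p$, and $N\leq 5|\alpha|$ is polynomial in the size of the instance. Write $b_{j}=2\lambda^{1}_{j}+\varepsilon_{j}$ with $\varepsilon_{j}\in\{0,1\}$, and put $\lambda^{0}_{j}=\varepsilon_{j}+j$. Then $\lambda^{0}+p\lambda^{1}$ is the weight of $\iota\bb$, and $|b_{j}|\leq N$. Parts (a) and (b) now follow from Theorem~\ref{T:BBW}(b). For the last assertion, choose a prime between $2N$ and $4N$.
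\end{proof}

Any two letters of $\iota\bb$ differ by at most $pN$. So for $p\geq 2N$ these weights lie in the Jantzen region, where $|\langle\lambda+\rho,\gamma^{\vee}\rangle|\leq p(p-N+2)$ for all roots $\gamma$.

\subsection{Applications: classical groups and supergroups} For $GL(N|N)$, the BBW parabolic subgroup consists of the supermatrices whose four blocks are lower triangular \cite[Example 2.3.1]{GN}. Its Levi factor is $F=GL(1|1)^{N}$. The definition makes sense in every odd characteristic.

\begin{corollary} Fix a prime $p$.
\begin{itemize}
\item[(a)] For each of the families $Sp_{2N}$, $SO_{2N}$ and $SO_{2N+1}$, it is NP-hard to decide whether $H^{i}(\lambda)\neq 0$.
\item[(b)] Let $p$ be odd, $G=GL(N|N)$, and $B$ the BBW parabolic subgroup. It is NP-hard to decide, given $i$ and the highest weight of a simple $F$-module $E$, whether $R^{i}\ind_{B}^{G}E\neq 0$.
\end{itemize}
\end{corollary}

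\begin{proof} Let $\lambda$ be the weight of $GL_{N}$ given by Theorem~\ref{T:main}.

(a) Each of these groups $G$ has a parabolic subgroup $Q\supseteq B$ with Levi factor $GL_{N}$. Put $\mu=\lambda+pN(1,\dots,1)$. By Theorem~\ref{T:BBW}(a), each $R^{j}\ind_{B}^{Q}\mu$ is a direct sum of copies of $L\otimes\det^{pN}$. This is an induced module whose highest weight is dominant for $G$. By Kempf's theorem it is acyclic for $\ind_{Q}^{G}$ and induces to a nonzero module. Hence $R^{j}\ind_{B}^{G}\mu$ is nonzero exactly when $H^{j}(\lambda)$ is.

(b) Define a dominant weight $\lambda'$ of $GL_{N}$ by $\lambda'_{j}=-N-(p-1)j$. For each Borel subgroup $B'$ of $G$ with even part $B_{N}\times B_{N}$, let $\rho_{B'}$ be its Weyl vector. Let $B^{\mathrm{st}}$ be the standard such subgroup, and put $\xi=(\lambda\,|\,\lambda')+\rho_{B^{\mathrm{st}}}$. Since $\lambda_{l}-l\equiv 0$ or $1\pmod p$,
$$(\xi,\epsilon_{l}-\delta_{j})=(\lambda_{l}-l)+(\lambda'_{j}-j)+N+1\equiv 1\text{ or }2\pmod p .$$
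In particular, $p$ divides none of these numbers.

Suppose that $B'$ and $B''$ differ by an odd reflection (cf. \cite{Zub}). They lie in a parabolic subgroup $Q$ whose Levi factor is the product of $GL(1|1)$ and a torus, and induction from either of them to $Q$ is exact. The modules $\ind_{B'}^{Q}(\xi-\rho_{B'})$ and $\ind_{B''}^{Q}(\xi-\rho_{B''})$ are two-dimensional and have the same weights. They are simple by the congruence above, so they are isomorphic up to parity. Thus $R^{i}\ind_{B'}^{G}(\xi-\rho_{B'})$ is independent of $B'$, up to parity.

For $B'=B^{\mathrm{st}}$ this group is obtained from $H^{i}(\lambda)\boxtimes H^{0}(\lambda')$ by Kac induction, which is exact and faithful. For $B'\subset B$ it equals $R^{i}\ind_{B}^{G}E$, where $E=\ind_{B'}^{B}(\xi-\rho_{B'})$ is an outer tensor product of two-dimensional simple $GL(1|1)$-modules. The assertion follows from Theorem~\ref{T:main}.
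\end{proof}

\subsection{Open problems} For the weights of Section~\ref{SS:BBW} a tableau certifies nonvanishing, so on this family the problem is NP-complete. For arbitrary weights we have proved only a lower bound.

\begin{problem} Determine the complexity of deciding whether $H^{i}(\lambda)\neq 0$. In particular, is this problem in NP when $\lambda$ is written in unary?
\end{problem}

By Corollary~\ref{C:Ext}, a positive answer would give a combinatorial criterion for the nonvanishing of all extension groups between Weyl modules for $GL_{n}$.

The degree $i$ in Theorem~\ref{T:main} grows with $N$. In degrees $0$ and $1$, dominance and Andersen's criterion \cite{And1} can be tested in polynomial time.

\begin{problem} For fixed $i\geq 2$, can one decide in polynomial time whether $H^{i}(\lambda)\neq 0$?
\end{problem}

\end{document}
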